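\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\ifz}{ifz}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\cyl}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}

\title[A Higman theorem for algorithmically finite algebras]{A Higman embedding theorem for algorithmically finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra is algorithmically finite if no algorithm lists infinitely many distinct elements of it. The infinite computably enumerable examples are those whose word problem is a dark ceer. The known constructions of such algebras use infinitely many relations, and the known ways of making a presentation finite destroy the property. We prove a Higman embedding theorem that keeps it: all finite powers of a c.e.\ algebra are algorithmically finite if and only if it embeds effectively in a reduct of an infinite finitely presented algebra with the same property. In particular, dark finitely presented algebras exist. We show that their index set is $\Pi^0_3$-complete.

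We also show that for the classical structures such an embedding has to add new elements. No dark finitely generated semigroup, group, associative ring or Lie ring has a finitely presented expansion. For these classes, this removes the hypothesis of residual finiteness from a theorem of Khoussainov and Miasnikov.
\end{abstract}

\maketitle

\section{Introduction}

Dehn \cite{De11} asked for an algorithm that decides when two words represent the same element of a group. Novikov \cite{No55} and Boone \cite{Bo59} showed that a finite presentation does not guarantee one. Higman \cite{Hi61} then proved that every recursively presented group embeds in a finitely presented one, and Clapham \cite{Cl67} showed that the embedding can preserve the Turing degree of the word problem. So Turing degrees cannot tell finite presentations from recursive ones.

A word problem is also a computably enumerable equivalence relation, or \emph{ceer}. A ceer $E$ \emph{reduces} to a ceer $R$ if there is a computable $f$ such that $x\mathrel{E}y$ exactly when $f(x)\mathrel{R}f(y)$. Andrews and Ho \cite{AH} proposed this as the right measure for word problems, and asked how much of it survives a Higman embedding. They showed that the usual embeddings can make a non-universal word problem universal. We study the same question for the other class of word problems considered in \cite{AH}, the dark ones. The setting is that of Bergstra and Tucker \cite{BT} and of Khoussainov and Miasnikov \cite{KM}.

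\begin{defn}
An \emph{algebra} is a nonempty set with finitely many finitary operations. Deleting operations gives a \emph{reduct}, and adding operations gives an \emph{expansion}.

A \emph{c.e.\ algebra} is an algebra $\omega/E$, where $E$ is a ceer and the operations are induced by computable functions. We call $E$ its \emph{word problem}. An algebra is \emph{finitely presented} if it is the algebra of ground terms of a finite signature, modulo provable equality from a finite set of equations. The equations may contain variables.
\end{defn}

A finitely presented algebra is a c.e.\ algebra. Finitely presented groups, semigroups and rings are examples: name the generators by constants, and list the axioms together with the relations.

\begin{defn}
A c.e.\ algebra, or a ceer, is \emph{algorithmically finite} \cite{MO} if every computable sequence of names has two terms that name the same element. It is \emph{dark} \cite{AS} if it is also infinite, and \emph{light} if it is not algorithmically finite. It is \emph{strongly algorithmically finite} if all of its finite powers are algorithmically finite.
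\end{defn}

Miasnikov and Osin \cite{MO} built the first dark finitely generated groups. Khoussainov and Miasnikov \cite{KM} gave residually finite examples among semigroups, groups and associative algebras, and Klyachko and Mongush \cite{KlM} gave a residually finite group that is infinite and strongly algorithmically finite. Andrews and Ho showed that darkness is $\Pi^0_3$-complete among finitely generated recursive presentations of groups, and of rings. All of these constructions enumerate infinitely many relations.

To replace infinitely many relations by finitely many, one simulates the machine that enumerates them. The machine needs a tape or a counter, and the successive states of a counter are an infinite list of distinct elements. For example, Bergstra and Tucker \cite{BT} give every finitely generated c.e.\ algebra a finite specification by adjoining a copy of $\omega$. The infinite finitely presented nilsemigroups of \cite{IPKB} and periodic groups of \cite{OAI} show that the powers of a single element can be prevented from serving as a counter. Darkness asks that no computable sequence at all should do so. We know of no earlier dark finitely presented algebra in any signature. Our main result produces them, and determines the subreducts of those whose powers are also dark.

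\begin{thm}\label{thm:main}
A c.e.\ algebra is strongly algorithmically finite if and only if it embeds effectively in a reduct of an infinite, strongly algorithmically finite, finitely presented algebra. In particular, there is a dark finitely presented algebra.
\end{thm}

The idea is to let the counter exist only along the paths of a $\Pi^0_1$ class $P$. To increase the counter one has to guess the next bit of a path, and a wrong guess eventually collapses the state to a single junk element. Any algorithm that lists states will guess wrong. The equations, however, can run a computation along all guesses at once, so by compactness they still derive every relation we need. We construct $P$ in Section \ref{sec:class} and the presentation in Section \ref{sec:embedding}.

The construction is uniform. In Section \ref{sec:index} we use this to carry the index set theorem of \cite{AH} over to finite presentations.

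\begin{thm}\label{thm:index}
The set of finite presentations of dark algebras is $\Pi^0_3$-complete.
\end{thm}

Theorem \ref{thm:main} adds both operations and elements. Bergstra and Tucker, and independently Goncharov, asked whether new operations alone always suffice to make a finitely generated c.e.\ algebra finitely presented. The counterexamples of Kasymov \cite{Ka} and of \cite{KM} rest on the fact that a dark, residually finite algebra has no finitely presented expansion. In Section \ref{sec:classical} we show that for the classical structures darkness alone is enough.

\begin{thm}\label{thm:classical}
Let $A$ be a dark finitely generated semigroup, group, associative ring or Lie ring. Then $A$ has arbitrarily large finite quotients, and no expansion of $A$ is finitely presented.
\end{thm}

Thus the group of Klyachko and Mongush lies inside a dark finitely presented algebra, although no dark finitely generated group is the reduct of one. Taking the trivial expansion shows that the last sentence of Theorem \ref{thm:main} fails in all four classes, including that of groups, where the question was raised in \cite{MO}. The reason for the difference is that a group operation lets us merge successful guesses made in different quotients. Our algebra has no way to merge two states of its counter.

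We do not know whether every dark c.e.\ algebra embeds effectively in a reduct of a dark finitely presented algebra, or whether Theorem \ref{thm:classical} holds for modules.

\subsubsection*{Remark on effective embeddings:}
An embedding of c.e.\ algebras is \emph{effective} if it is induced by a computable function on names. It is then a reduction between the word problems. Every embedding of a finitely generated c.e.\ algebra is effective, so for these algebras darkness does not depend on the presentation. A ceer is a c.e.\ algebra with no operations, so Theorem \ref{thm:main} applies to ceers as well.

\subsubsection*{Remark on notation:}
We write $W_i$ for the $i$-th c.e.\ set and $\phi_i$ for the $i$-th partial computable function. For a binary string $\sigma$, the set $[\sigma]$ consists of the $\xi\in 2^\omega$ that extend $\sigma$. The relation $E^k$ is coordinatewise $E$-equivalence on $\omega^k$, and $E\oplus\Id_2$ is $E$ with two new classes added. If $E$ is strongly algorithmically finite then so is $E\oplus \Id_2$: given a computable sequence of tuples, pass to a subsequence on which the new classes occur in a fixed pattern.

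\section{A class in which to hide a counter}\label{sec:class}

A \emph{step function} is a function $u:2^\omega\to\omega^k$ that depends on only finitely many bits. It is given by a finite table. The following construction is a variant of the one that Martin and Pour-El \cite{MP} used for what are now called thin classes.

\begin{thm}\label{thm:class}
Uniformly in a ceer $E$, we can enumerate a set $D$ of binary strings such that
$$P=\{\xi\in 2^\omega : \text{no initial segment of $\xi$ is in $D$}\}$$
is nonempty, and such that the following hold if $E$ is strongly algorithmically finite.
\begin{enumerate}[\rm(a)]
\item Every infinite c.e.\ set of strings has a member $\sigma$ with $[\sigma]\cap P=\emptyset$.
\item For every computable sequence $(u_n)$ of step functions with values in $\omega^k$, there are $n\neq m$ such that $u_n(\xi)\mathrel{E^k}u_m(\xi)$ for all $\xi\in P$.
\end{enumerate}
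\end{thm}

\begin{proof}
A \emph{frame} is a map $\tau:2^{<\omega}\to 2^{<\omega}$ such that $\tau(\alpha0)$ and $\tau(\alpha1)$ are always incomparable extensions of $\tau(\alpha)$. Let
$$[\tau]=\bigcap_n\bigcup_{|\alpha|=n}[\tau(\alpha)],$$
which is a nonempty closed set. To \emph{prune $\tau$ at level $e$}, choose a string $\beta_\alpha$ for each $\alpha$ of length $e$, and put $\tau'(\alpha\gamma)=\tau(\alpha\beta_\alpha\gamma)$ for all $\gamma$. Shorter strings keep their values. Then $\tau'$ is a frame and $[\tau']\subseteq[\tau]$.

We start with the identity frame $\tau_0$ and prune at most once per stage. Enumerate $\sigma$ into $D$ if, for some $s$, it is incomparable with every $\tau_s(\alpha)$ with $|\alpha|=|\sigma|$. Then $P=\bigcap_s[\tau_s]$, which is nonempty by compactness whatever happens in the construction.

We have the following requirements.
\begin{itemize}
\item[$N_i$:] If $W_i$ is an infinite set of strings, then $[\sigma]\cap P=\emptyset$ for some $\sigma\in W_i$.
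\item[$Q_{i,k}$:] If $\phi_i$ lists step functions $u_0,u_1,\dots$ with values in $\omega^k$, then two of them are $E^k$-equivalent at every point of $P$.
\end{itemize}
Arrange them in order type $\omega$. The $e$-th requirement will prune only at level $e$. At stage $s$ the least $e\leq s$ that requires attention acts, and all later requirements are initialized.

Suppose the $e$-th requirement is $N_i$. It requires attention if it has not acted since it was last initialized, and some $\sigma\in W_{i,s}$ extends a string $\tau_s(\alpha j)$ with $|\alpha|=e$ and $j\in\{0,1\}$. It acts by pruning with $\beta_\alpha=1-j$ and all other $\beta_{\alpha'}$ empty. This makes $[\sigma]\cap P=\emptyset$.

Suppose the $e$-th requirement is $Q_{i,k}$. It keeps a list $v_0,\dots,v_{n-1}$ of tuples of length $k2^e$, which is emptied on initialization. It requires attention if $\phi_{i,s}(n)$ has converged to a step function $u_n$ with values in $\omega^k$, and no two tuples on the list have yet been seen to be $E$-equivalent in every coordinate. It acts by pruning with every $\beta_\alpha=0^m$, where $u_n$ depends only on the first $m$ bits. Now $u_n$ is constant on each $[\tau_{s+1}(\alpha)]$ with $|\alpha|=e$. These $2^e$ values form the tuple $v_n$, which is added to the list.

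\subsubsection*{Verification}
Assume that $E$ is strongly algorithmically finite.

\begin{lem}
Each requirement acts finitely often.
\end{lem}
\begin{proof}
By induction, there is a last stage at which the requirement is initialized. After it, $N_i$ acts at most once. If $Q_{i,k}$ acted infinitely often, its list would be a computable sequence in $\omega^{k2^e}$. Two of the tuples would be equivalent, and once this was enumerated the requirement would never again require attention.
\end{proof}

\begin{lem}
Each requirement is satisfied.
\end{lem}
\begin{proof}
Let the $e$-th requirement be $N_i$, with $W_i$ infinite. The strings $\tau_s(\alpha)$ with $|\alpha|=e+1$ change only when one of the requirements up to $e+1$ acts, so they have limits. Take $\sigma\in W_i$ longer than all of these limits. If $[\sigma]$ meets $P$, then $\sigma$ extends one of them. So $N_i$ acts after its last initialization, and is satisfied.

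Let the $e$-th requirement be $Q_{i,k}$, and suppose its hypothesis holds. It can stop requiring attention only because two tuples $v_n$ and $v_m$ on its final list are equivalent. After its last initialization, each $\tau_s(\alpha)$ with $|\alpha|=e$ is only ever replaced by an extension. Every $\xi\in P$ extends the final value of one such $\tau_s(\alpha)$. Then $u_n(\xi)$ and $u_m(\xi)$ are the entries of $v_n$ and $v_m$ indexed by $\alpha$, so they are equivalent.
\end{proof}
This proves the theorem.
\end{proof}

\section{The embedding theorem}\label{sec:embedding}

\subsection{Preliminaries on sorts and bounded recursion}

It is convenient to work with three sorts. The following standard device turns the result into an ordinary algebra.

\begin{lem}\label{lem:sorts}
Let $(M_1,M_2,M_3)$ be a finitely presented three-sorted algebra with a ground term $o_j$ of each sort. Then $M_1\times M_2\times M_3$ is finitely presented under the following operations:
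\begin{itemize}
\item the constant $o=(o_1,o_2,o_3)$;
\item $d(x,y,z)=(x_1,y_2,z_3)$;
\item for each operation $f:M_{i_1}\times\dots\times M_{i_k}\to M_j$, the operation $\tilde f(x^1,\dots,x^k)$ whose $j$-th coordinate is $f(x^1_{i_1},\dots,x^k_{i_k})$ and whose other coordinates are those of $o$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p_j(x)$ be $d$ applied to $x$ in place $j$ and to $o$ in the other places. Translate a three-sorted term by replacing each $f$ with $\tilde f$, and each variable $x$ of sort $j$ with $p_j(x)$. Take the translations of the given equations, together with
\begin{gather*}
d(x,x,x)=x,\qquad d\bigl(d(x,x',x''),d(y,y',y''),d(z,z',z'')\bigr)=d(x,y',z''),\\
\tilde f(x^1,\dots,x^k)=p_j\bigl(\tilde f(p_{i_1}(x^1),\dots,p_{i_k}(x^k))\bigr),\qquad \tilde o_j=o,
\end{gather*}
where $\tilde o_j$ is the translation of $o_j$. The product satisfies these equations, and each of its elements is the value of a ground term.

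In any model $N$, the first line makes $x\mapsto(p_1x,p_2x,p_3x)$ a bijection onto $p_1N\times p_2N\times p_3N$, with inverse $d$. The other equations say that $(p_1N,p_2N,p_3N)$ satisfies the three-sorted presentation, and that $N$ arises from it as in the statement. So the homomorphism from $(M_1,M_2,M_3)$ induces a homomorphism from the product to $N$. Hence the product is the algebra presented.
\end{proof}

Our auxiliary operations must never increase the counter, so we use a form of Grzegorczyk's bounded recursion \cite{Gr} with no successor function. Consider functions $f^\xi:\omega^k\to\omega$, with $k\geq1$, that depend on a parameter $\xi\in2^\omega$. Let $\mathcal K$ be the smallest class that contains the unary zero function and the projections, and is closed under composition and under the recursion
\begin{equation}\label{eq:rec}
f^\xi(0,\bar x)=g^\xi(\bar x),\qquad f^\xi(n+1,\bar x)=h^\xi_{\xi(n)}\bigl(n,f^\xi(n,\bar x),\bar x\bigr).
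\end{equation}
Here $\bar x$ is nonempty and $g,h_0,h_1\in\mathcal K$. By induction, $f^\xi(\bar n)\leq\max\bar n$, and $f^\xi(\bar n)$ depends only on the first $\max\bar n$ bits of $\xi$. So $f^\sigma(\bar n)$ makes sense for any string $\sigma$ with $|\sigma|\geq\max\bar n$.

We use Matiyasevich's theorem \cite{Ma} in the following form. From an index of a c.e.\ relation $R$ one can compute polynomials $q,q'$ with coefficients in $\omega$ such that $R(\bar n)$ holds if and only if $q(\bar n,\bar y)=q'(\bar n,\bar y)$ for some tuple $\bar y$ from $\omega$.

\begin{lem}\label{lem:tests}
\begin{enumerate}[\rm(1)]
\item For each c.e.\ relation $R$ there is $t_R\in\mathcal K$, independent of $\xi$, such that $R(\bar n)$ holds if and only if $t_R(\bar n,\bar y)>0$ for some $\bar y$.
\item For each c.e.\ set $D$ of strings there is $t_D\in\mathcal K$ such that $\xi\res n\in D$ if and only if $t_D^\xi(n,\bar y)>0$ for some $\bar y$.
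\end{enumerate}
Definitions of these functions can be found from the c.e.\ indices.
\end{lem}

\begin{proof}
Ordinary recursions give the predecessor function, truncated subtraction $x\monus y$, and the function $\ifz(x,w)$ that equals $w$ if $x=0$ and equals $0$ otherwise. We have
$$\min(x,z)=z\monus(z\monus x),\qquad\min(x+1,z)=z\monus\pred(z\monus x).$$
Two more recursions give $\min(x+y,z)$ and $\min(xy,z)$. So $\min(q(\bar x),z)$ is in $\mathcal K$ for each polynomial $q$ with coefficients in $\omega$. If $u=\min(q,z)$ and $u'=\min(q',z)$, then
$$\ifz\bigl(u\monus u',\ifz(u'\monus u,z\monus u)\bigr)$$
is positive exactly when $q=q'<z$. This proves (1), with $z$ among the witnesses.

For (2), code the empty string by $1$, and code $\sigma i$ by $2c+i$ when $\sigma$ has code $c$. By \eqref{eq:rec}, the minimum $c^\xi(n,z)$ of $z$ and the code of $\xi\res n$ is in $\mathcal K$. Take polynomials $q(c,\bar y)$ and $q'(c,\bar y)$ for the set of codes of members of $D$, and add $c$ to both. Substitute $c^\xi(n,z)$ for $c$ in the test above. If the result is positive, then $c^\xi(n,z)\leq q<z$, so the code was not truncated and $\xi\res n\in D$. Conversely, if $\xi\res n\in D$, then suitable witnesses and a large $z$ make the result positive.
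\end{proof}

\subsection{The algebra and its presentation}

Fix a c.e.\ algebra $A=\omega/E$, and write $[n]$ for the class of $n$. Apply Theorem \ref{thm:class} to $E\oplus\Id_2$ to get $D$ and $P$. If $F$ is an operation of $A$ or the identity map of $A$, let $t_F$ be the test from Lemma \ref{lem:tests} for the c.e.\ relation $F([n_1],\dots,[n_k])=[n]$. Let $\mathcal F\subseteq\mathcal K$ be a finite set consisting of $t_D$, the functions $t_F$, and the functions used to build them. Each member comes with a defining clause that refers only to earlier members.

We define a three-sorted algebra $M=(B,C,S)$.

The sort $B$ is the Boolean algebra of clopen subsets of $P$, with constants $\bot$ and $\top$.

The sort $C$ is the counter. Its elements are the partial functions from $P$ to $\omega$ that have clopen domain, take a constant value $n$, and have domain contained in $[\sigma]$ for some $\sigma$ of length $n$. The empty function is included. The operations are as follows.
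\begin{itemize}
\item The constant $0$ is the zero function on $P$.
\item For $i\in\{0,1\}$, $s_i(x)$ is $x+1$ restricted to $\{\xi:\xi(x(\xi))=i\}$.
\item For $c\in B$, $x|c$ is the restriction of $x$ to $c$.
\item $\dom(x)\in B$ is the domain of $x$, and $\pos(x)\in B$ is the set on which $x$ is positive.
\item For $f\in\mathcal F$, $f(x_1,\dots,x_k)$ is the function $\xi\mapsto f^\xi(x_1(\xi),\dots,x_k(\xi))$ on the intersection of the domains.
\end{itemize}
The last of these lies in $C$, because $f^\xi(\bar n)$ is at most $\max\bar n$ and depends only on $\xi\res\max\bar n$.

The sort $S$ is a Boolean power of $A$. Its elements are the locally constant functions $P\to A$, and the operations of $A$ act pointwise. There are two further operations.
\begin{itemize}
\item For $c\in B$, $c[u,v]$ equals $u$ on $c$ and $v$ elsewhere; compare \cite{Be}.
\item For $x\in C$, $\val(x)$ equals $[x(\xi)]$ on $\dom(x)$ and $[0]$ elsewhere.
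\end{itemize}
We abbreviate $a=\val(0)$ and $u|c=c[u,a]$. Note that elements of $S$ can be patched together, while elements of $C$ cannot.

Let $\Sigma$ consist of the axioms of Boolean algebras and the following equations.
\begin{enumerate}[(C1)]
\item $x|\dom(x)=x$, \ $(x|c)|d=x|(c\wedge d)$, \ $x|\bot=y|\bot$, and $\dom(x|c)=\dom(x)\wedge c$.
\item $\dom(0)=\top$, \ $s_i(x|c)=s_i(x)|c$, and
$$\dom(s_0x)\vee\dom(s_1x)=\dom(x),\qquad\dom(s_0x)\wedge\dom(s_1x)=\bot.$$
\item $\pos(0)=\bot$, \ $\pos(s_ix)=\dom(s_ix)$, and $\pos(x|c)=\pos(x)\wedge c$.
\item $f(x_1|c_1,\dots,x_k|c_k)=f(x_1,\dots,x_k)|\bigwedge_jc_j$ for $f\in\mathcal F$.
\item The defining clause of each $f\in\mathcal F$. It is $f(x)=0|\dom(x)$ for the zero function, $f(\bar x)=x_j|\bigwedge_l\dom(x_l)$ for a projection, and $f(\bar x)=g(h_1(\bar x),\dots,h_r(\bar x))$ for a composition. For a recursion it is
$$f(0,\bar x)=g(\bar x),\qquad f(s_iy,\bar x)=h_i\bigl(y,f(y,\bar x),\bar x\bigr)|\dom(s_iy).$$
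\item $\pos(t_D(x,\bar y))=\bot$.
\end{enumerate}
\begin{enumerate}[(S1)]
\item $u|\top=u$, \ $u|\bot=a$, \ $a|c=a$, and $(u|c)|d=u|(c\wedge d)$.
\item $u|(c\vee d)=c[u|c,\,u|d]$.
\item $c[u,v]|c=u|c$ and $c[u,v]|\neg c=v|\neg c$.
\item $\val(x)|c=\val(x|c)$.
\item $F(u_1,\dots,u_k)|c=F(u_1|c,\dots,u_k|c)|c$ for each operation $F$ of $A$.
\item For $F$ an operation of $A$ or the identity map, and with $c$ standing for $\pos(t_F(x_1,\dots,x_k,x,\bar y))$,
$$F(\val(x_1),\dots,\val(x_k))|c=\val(x)|c.$$
\end{enumerate}

\begin{thm}\label{thm:presentation}
The finite set $\Sigma$ is a presentation of $M$. The map sending each element of $A$ to the corresponding constant function is an effective embedding of $A$ in $S$.
\end{thm}

\begin{proof}
Each equation holds in $M$, as one sees by evaluating at a point of $P$. For (C6) we use that no point of $P$ has an initial segment in $D$, and for (S6) we use the choice of $t_F$.

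For a string $\sigma$ of length $m$, and for $n\leq m$, define the ground terms
$$\hat\sigma=s_{\sigma(m-1)}\cdots s_{\sigma(0)}(0),\qquad\cyl{\sigma}=\dom(\hat\sigma),\qquad n_\sigma=\widehat{\sigma\res n}\,|\cyl{\sigma}.$$
In $M$, the term $\cyl\sigma$ denotes $[\sigma]\cap P$, and $n_\sigma$ denotes the constant function $n$ on this set. It follows that every element of $M$ is the value of a ground term. For the sort $S$, take $m$ large and patch together terms $\val(n_\sigma)$ with $|\sigma|=m$. Doing this with a fixed $n$ and $m=n$ computes a name for the constant function $[n]$. Since $P\neq\emptyset$, this is an effective embedding.

It remains to show that ground terms with the same value are provably equal. In the rest of the proof, equalities between terms mean equalities provable from $\Sigma$.

By (C2), $\cyl{\sigma0}$ and $\cyl{\sigma1}$ are disjoint and have join $\cyl\sigma$. So for each $m$ the terms $\cyl\sigma$ with $|\sigma|=m$ are disjoint and have join $\top$. Call a Boolean combination of terms $\cyl\sigma$ \emph{basic}. For all large $m$, it equals a join of terms $\cyl\sigma$ with $|\sigma|=m$. By (C1) and (C3), we have $x|\top=x$ and $\dom(n_\sigma)=\cyl\sigma$, and $\pos(n_\sigma)$ is $\cyl\sigma$ if $n>0$ and $\bot$ if $n=0$.

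\begin{lem}\label{lem:eval}
If $f\in\mathcal F$ and $n^1,\dots,n^k\leq|\sigma|$, then $f(n^1_\sigma,\dots,n^k_\sigma)=\bigl(f^\sigma(n^1,\dots,n^k)\bigr)_\sigma$.
\end{lem}
\begin{proof}
We induct on the definition of $f$. The zero function, projections and compositions are immediate from (C5). For a recursion, we induct on the first argument. Since $0_\sigma=0|\cyl\sigma$, equations (C4) and (C5) give $f(0_\sigma,\bar x)=g(\bar x)|\cyl\sigma$. If $n<|\sigma|$ and $i=\sigma(n)$, then $(n+1)_\sigma=s_i(n_\sigma)$ by (C2), and this term has domain $\cyl\sigma$. So
$$f((n+1)_\sigma,\bar x)=h_i\bigl(n_\sigma,f(n_\sigma,\bar x),\bar x\bigr)|\cyl\sigma,$$
and the inductive hypotheses apply.
\end{proof}

\begin{lem}\label{lem:normal}
Every ground term of sort $B$ equals a basic term. Every ground term of sort $C$ equals $\hat\sigma|c$ for some $\sigma$ and some basic $c\leq\cyl\sigma$.
\end{lem}
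\begin{proof}
No operation leads from $S$ to $B$ or $C$, so we may induct on terms of these two sorts alone. The condition $c\leq\cyl\sigma$ can always be arranged, as $\hat\sigma=\hat\sigma|\cyl\sigma$. Equations (C1)--(C3) deal with every operation outside $\mathcal F$.

Consider $f(\hat\sigma_1|c_1,\dots,\hat\sigma_k|c_k)$ with $c_j\leq\cyl{\sigma_j}$. By (C4) it equals $f(\hat\sigma_1,\dots,\hat\sigma_k)|c$, where $c=\bigwedge_jc_j$. If two of the $\sigma_j$ are incomparable, then $c=\bot$ and the term equals $0|\bot$. Otherwise let $\sigma$ be the longest of them, and let $n^j=|\sigma_j|$. Then $c\leq\cyl\sigma$, so the term equals $f(n^1_\sigma,\dots,n^k_\sigma)|c$. Now apply Lemma \ref{lem:eval}.
\end{proof}

\begin{lem}\label{lem:BC}
Ground terms of sort $B$ or $C$ that have the same value in $M$ are provably equal.
\end{lem}
\begin{proof}
Let $\rho\in D$. Choose witnesses $y^1,\dots,y^r$ that make $t_D^\xi(|\rho|,y^1,\dots,y^r)$ positive for every $\xi$ extending $\rho$; by compactness, or directly from the construction of $t_D$, one tuple serves for all such $\xi$. Let $m$ bound $|\rho|$ and these witnesses. For every $\sigma$ of length $m$ that extends $\rho$, Lemma \ref{lem:eval} and (C6) give
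$$\cyl\sigma=\pos\bigl(t_D(|\rho|_\sigma,y^1_\sigma,\dots,y^r_\sigma)\bigr)=\bot.$$
Taking the join, $\cyl\rho=\bot$.

If $[\sigma]\cap P=\emptyset$, then by compactness all long extensions of $\sigma$ have an initial segment in $D$, so $\cyl\sigma=\bot$. Hence a basic term with empty value equals $\bot$. Applied to symmetric differences, this settles the sort $B$.

Suppose that $\hat\sigma|c$ and $\hat\tau|d$ have the same value, with $c\leq\cyl\sigma$ and $d\leq\cyl\tau$. Their domains agree, so $c=d$. If this set is empty, both terms equal $0|\bot$. If not, then $|\sigma|=|\tau|$ and $[\sigma]$ meets $[\tau]$, so $\sigma=\tau$.
\end{proof}

\begin{lem}\label{lem:local}
For every ground term $u$ of sort $S$ there is $m$ such that, whenever $|\sigma|\geq m$, we have $u|\cyl\sigma=\val(n_\sigma)$ for some $n\leq m$.
\end{lem}
\begin{proof}
We induct on $u$. Note that if $m$ works, then so does any larger number.

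Let $u=\val(\hat\tau|c)$ with $c\leq\cyl\tau$. Choose $m\geq|\tau|$ such that $c$ is a join of terms $\cyl\rho$ with $\rho$ of length $m$ extending $\tau$. If $\sigma$ extends one of these $\rho$, then $u|\cyl\sigma=\val(|\tau|_\sigma)$ by (S4). If not, then $\cyl\sigma\wedge c=\bot$, and $u|\cyl\sigma=a=a|\cyl\sigma=\val(0_\sigma)$.

Let $u=c[v,w]$. For long $\sigma$ we have $\cyl\sigma\leq c$ or $\cyl\sigma\leq\neg c$. By (S1) and (S3), $u|\cyl\sigma$ then equals $v|\cyl\sigma$ or $w|\cyl\sigma$.

Let $u=F(v_1,\dots,v_k)$, and let $m_0$ work for all the $v_j$. For each of the finitely many tuples $n^1,\dots,n^k\leq m_0$, choose $n$ and $\bar y$ with $t_F(n^1,\dots,n^k,n,\bar y)>0$. Let $m$ bound $m_0$ and all the chosen numbers. If $|\sigma|\geq m$, then by (S5), Lemma \ref{lem:eval} and (S6),
$$u|\cyl\sigma=F\bigl(\val(n^1_\sigma),\dots,\val(n^k_\sigma)\bigr)|\cyl\sigma=\val(n_\sigma)$$
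for the appropriate tuple.
\end{proof}

Finally, let $u$ and $v$ be ground terms of sort $S$ with the same value, and let $m$ work for both in Lemma \ref{lem:local}. Use (S6) for the identity map. It gives $m'\geq m$ such that $\val(n_\sigma)=\val(n'_\sigma)$ whenever $|\sigma|=m'$ and $n,n'\leq m$ are $E$-equivalent.

Let $|\sigma|=m'$. If $[\sigma]\cap P=\emptyset$, then $u|\cyl\sigma=a=v|\cyl\sigma$ by Lemma \ref{lem:BC}. Otherwise write $u|\cyl\sigma=\val(n_\sigma)$ and $v|\cyl\sigma=\val(n'_\sigma)$. Evaluating at a point of $[\sigma]\cap P$ shows that $n\mathrel{E}n'$, so again $u|\cyl\sigma=v|\cyl\sigma$. By (S2), the set of $c$ with $u|c=v|c$ is closed under joins. Therefore $u=u|\top=v|\top=v$.
\end{proof}

\subsection{Darkness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Strong algorithmic finiteness passes to effectively embedded subreducts, which gives one direction.

For the other, let $A$ be strongly algorithmically finite. Let $A^*$ be the algebra $B\times C\times S$ given by Theorem \ref{thm:presentation} and Lemma \ref{lem:sorts}. It is finitely presented. Placing constant functions in the third coordinate embeds $A$ effectively in the reduct formed by the operations $\tilde F$. Since $P\neq\emptyset$, the sort $C$ has elements with every value $n$, so $A^*$ is infinite.

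A computable sequence in a finite power of $A^*$ gives a computable sequence of tuples of ground terms of $M$, with a fixed sort in each coordinate. We must find two tuples with the same value. By searching through proofs, we can put each term of sort $B$ or $C$ in the form of Lemma \ref{lem:normal}. By Lemma \ref{lem:local}, we can likewise find for each term of sort $S$ a step function into $\omega$ that represents it on $P$.

Consider a coordinate of sort $C$, with terms $\hat\sigma_n|c_n$. If only finitely many strings occur as $\sigma_n$, pass to a computable subsequence on which $\sigma_n$ is constant. If infinitely many occur, apply Theorem \ref{thm:class}(a) to the tails of the sequence. It shows that $[\sigma_n]\cap P=\emptyset$ for infinitely many $n$. This condition is c.e., so we can pass to a computable subsequence on which the coordinate is the empty function. In either case, the value of the coordinate now depends only on the value of $c_n$ in $B$.

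Do this for each coordinate of sort $C$ in turn. Represent elements of $B$ by step functions into the two new classes of $E\oplus\Id_2$. We are left with a computable sequence of step functions into some $\omega^k$, and the value of each tuple is determined by the classes that its step function takes on $P$. By Theorem \ref{thm:class}(b), two of the tuples have the same value.

For the last sentence of the theorem, take $A$ to have one element.
\end{proof}

\section{The index set of dark finite presentations}\label{sec:index}

The passage from an index for $A$ to the presentation of $A^*$ is computable. Whether or not $A$ is algorithmically finite, $A^*$ is infinite and $A$ embeds effectively in it. So it is enough to produce suitable ceers.

\begin{proof}[Proof of Theorem \ref{thm:index}]
Being infinite is a $\Pi^0_3$ condition on a finite presentation. So is the condition that every infinite c.e.\ set of terms contains two that are provably equal. This gives the upper bound.

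Given a $\Pi^0_3$ set $Y$, fix uniformly c.e.\ sets $V_{i,n}$ such that $i\in Y$ if and only if $V_{i,n}$ is finite for every $n$. For each $i$ we enumerate sets $X$ and $T_0,T_1,\dots$ as follows. Whenever $V_{i,n}$ grows, put into $T_n$ a number larger than any used so far. For each $e$, wait for a stage at which some member of $W_e$ lies outside $T_0\cup\dots\cup T_e$, put that member into $X$, and never act for $e$ again. Let $E_i$ be the ceer that identifies all members of $X$ and makes no other identifications.

\begin{lem}
If $i\in Y$, then $E_i$ is strongly algorithmically finite.
\end{lem}
\begin{proof}
Each $T_n$ is finite, so every infinite c.e.\ set meets $X$. A computable sequence of numbers therefore has either finite range or infinitely many terms in $X$. In both cases it has a computable subsequence within one $E_i$-class. For a sequence of tuples, apply this to one coordinate at a time.
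\end{proof}

\begin{lem}
If $i\notin Y$, then $E_i$ is light.
\end{lem}
\begin{proof}
Some $T_n$ is infinite. A member of $T_n$ can enter $X$ only through the action for some $e<n$, and each $e$ acts at most once. So $T_n\setminus X$ is an infinite c.e.\ set of pairwise inequivalent numbers.
\end{proof}

Let $A_i=\omega/E_i$, with no operations. Then $A_i^*$ is dark if and only if $i\in Y$.
\end{proof}

\section{Dark classical algebras have no finitely presented expansions}\label{sec:classical}

\subsection{Preliminary on finite quotients}

A \emph{polynomial} of an algebra $A$ is a function $A\to A$ given by a term in one variable with parameters from $A$. Polynomials preserve every congruence. If $A$ is algorithmically finite, then every orbit $v,f(v),f^2(v),\dots$ of a polynomial $f$ is finite, so it contains a periodic point of $f$.

The next lemma is the argument of \cite{Ka,KM}, stated with a weaker hypothesis than residual finiteness.

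\begin{lem}\label{lem:expansion}
Let $A$ be a dark finitely generated algebra with arbitrarily large finite quotients. Then no expansion of $A$ is finitely presented.
\end{lem}

\begin{proof}
Suppose that $A'$ is a finitely presented expansion. By searching through proofs, we can rewrite each ground term of $A'$ as a term in the generators of $A$. So $A'$ is dark. It follows that an equivalence relation on $A'$ whose complement is c.e.\ has finitely many classes, since otherwise we could list pairwise inequivalent elements one after another.

Let $\pi$ be a homomorphism from $A$ onto a finite algebra. It is computable on names. Put $x\approx y$ if $\pi(f(x))=\pi(f(y))$ for every polynomial $f$ of $A'$. This is a congruence of $A'$ with c.e.\ complement, so it has finitely many classes, and it refines the kernel of $\pi$. Thus $A'$ has arbitrarily large finite quotients.

The finite quotients of $A'$ can be enumerated, because only finitely many equations have to be checked. So equality in all finite quotients has c.e.\ complement and infinitely many classes. This is a contradiction.
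\end{proof}

To prove Theorem \ref{thm:classical}, it remains to find the finite quotients.

\subsection{Groups, rings and Lie rings}

We treat the three classes together. Write the group operation additively, even when it is not commutative, and call normal subgroups \emph{ideals}. Let $(x)$ be the ideal generated by $x$, and let $x\circ y$ be the commutator, the product or the Lie bracket. For ideals $J$ and $K$, let $J\circ K$ be the subgroup generated by all $x\circ y$ and $y\circ x$ with $x\in J$ and $y\in K$. It is an ideal contained in $J\cap K$. We call $J$ \emph{perfect} if $J\circ J=J$.

For an ideal $J$, an element $v$ and a finite set $U$, let $V_J(v,U)$ be the set of values $f(v)$, where $f$ ranges over the polynomials that vanish on $U$ and take all of their values in $J$. This is an ideal contained in $J$. The following is the interpolation argument of Maurer and Rhodes \cite{MR}.

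\begin{lem}\label{lem:interp}
Let $K\subseteq J$ be ideals, with $J$ perfect. If $J\subseteq(v-u)+K$ for every $u\in U$, then $V_J(v,U)+K=J$.
\end{lem}

\begin{proof}
Constant polynomials show that $V_J(v,\emptyset)=J$. The values at $v$ of the polynomials vanishing at $u$ form an ideal containing $v-u$. If $f$ vanishes on $U'$ and takes values in $J$, and $g$ vanishes at $u$, then $f\circ g$ and $g\circ f$ vanish on $U'\cup\{u\}$ and take values in $J$. Here the operation $\circ$ is applied pointwise. Hence
$$V_J(v,U'\cup\{u\})\supseteq V_J(v,U')\circ(v-u).$$
By induction, modulo $K$ the right side contains $J\circ J=J$.
\end{proof}

\begin{thm}\label{thm:groups}
A dark finitely generated group, associative ring or Lie ring has arbitrarily large finite quotients.
\end{thm}

\begin{proof}
Suppose that $A$ is a counterexample. Then $A$ has a least ideal $I$ of finite index, and $I\neq0$ because $A$ is infinite. Since $A$ is finitely generated and $A/I$ is finite, $I$ is finitely generated as an ideal.

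\begin{lem}
$I$ is perfect.
\end{lem}
\begin{proof}
It suffices to show that the abelian group $N=I/(I\circ I)$ is finite. Every element of $A$ has finite order under $+$, since the orbit of $0$ under $z\mapsto z+x$ is finite. So it suffices to show that $N$ is finitely generated as a group.

For groups, $I$ is finitely generated because it has finite index. For rings, $N$ is a finitely generated bimodule on which $A$ acts through the finite ring $A/I$. For Lie rings, let $t_1,\dots,t_r$ represent the cosets of $I$. The operators $\ad t_j$ on $N$ are closed under commutators. So $N$ is spanned by the elements $(\ad t_1)^{a_1}\cdots(\ad t_r)^{a_r}g$, where $g$ is one of the ideal generators of $I$. There are only finitely many of these, because orbits of polynomials are finite.
\end{proof}

Fix a finite set $U\subseteq I$ with $0\in U$. Call $x\in I$ \emph{clear} if $(x)$ is perfect and $(x)\subseteq(x-u)$ for every $u\in U$. Thus in any quotient of $A$, a clear element either vanishes or differs from every member of $U$. The element $0$ is clear. We first find clear elements locally, and then merge them.

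\begin{lem}\label{lem:clear}
Let $K$ be maximal among the ideals properly contained in $I$. Then some clear element lies outside $K$.
\end{lem}
\begin{proof}
By the choice of $I$, the quotient $I/K$ is infinite. Choose $v\in I$ that is not congruent modulo $K$ to any member of $U$. Then $(v-u)+K=I$ for every $u\in U$. By Lemma \ref{lem:interp}, the ideal $V=V_I(v,U)$ satisfies $V+K=I$, and hence $V\circ V+K=I$.

So there is a polynomial $w$ with $w(v)\equiv v\pmod K$ that is a sum of terms $\pm(f\circ g)$, where $f$ and $g$ vanish on $U$. For every $z\in A$ and $u\in U$ we have $f(z),g(z)\in(z-u)$, and therefore
$$w(z)\in(z-u)\circ(z-u).$$
In particular $w(z)\in(z)$.

Let $p$ be a periodic point in the orbit of $v$ under $w$. Then $p\in I$ and $p\equiv v\pmod K$, so $p\notin K$. Since $p$ lies in the orbit of $w(p)$, we get
$$(p)\subseteq(w(p))\subseteq(p-u)\circ(p-u)$$
for every $u\in U$. The case $u=0$ shows that $(p)$ is perfect. So $p$ is clear.
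\end{proof}

\begin{lem}\label{lem:merge}
If $x$ and $p$ are clear, then there is a clear $y$ with $(y)=(x)+(p)$.
\end{lem}
\begin{proof}
We use Lemma \ref{lem:interp} twice, with $K=0$. It first gives a polynomial $f$ that vanishes on $U$ and has $f(x)=x$. Since $f(0)=0$, we have $f(p)\in(p)$. The lemma then gives a polynomial $h$ that vanishes on $U$, takes values in $(p)$, and has $h(p)=-f(p)$. Put
$$g(z)=f(z)+h(z)+p.$$
Then $g(u)=p$ for all $u\in U$, while $g(p)=p$ and $g(x)\equiv x\pmod{(p)}$. Let $y$ be a periodic point in the orbit of $x$ under $g$. Then $y\equiv x\pmod{(p)}$.

Fix $u\in U$, and work modulo $(y-u)$. There $y=u$, so every later point in the orbit of $y$ equals $p$. As $y$ is periodic, $y=p$. Hence $p=u$, and since $p$ is clear, $p=0$. It follows that $x=y=u$, and since $x$ is clear, $x=0$.

We have shown that $(x)+(p)\subseteq(y-u)$ for every $u\in U$. Taking $u=0$, and using $y\in(x)+(p)$, gives $(y)=(x)+(p)$. A sum of perfect ideals is perfect, so $y$ is clear.
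\end{proof}

By Lemma \ref{lem:merge}, the ideals generated by single clear elements form a directed family. Its union is an ideal contained in $I$. As $I$ is finitely generated, every ideal properly contained in $I$ lies in a maximal one. So by Lemma \ref{lem:clear} the union is $I$, and by finite generation again, $I=(x)$ for some clear $x$.

Thus for every finite $U\subseteq I$ containing $0$, there is $x\in I$ with $I\subseteq(x-u)$ for all $u\in U$. This condition on $x$ is c.e., because it says that finitely many elements lie in finitely generated ideals. It implies $x\notin U$, because $I\neq0$. Starting from $U=\{0\}$, we can therefore search for such an $x$, add it to $U$, and repeat. This lists infinitely many distinct elements of $A$, which contradicts darkness.
\end{proof}

\subsection{Semigroups}

We use the following facts about Green's relations in a periodic monoid; see \cite[Appendix A]{RS}. If $xy$ is $\mathcal J$-equivalent to $x$, then it is $\mathcal R$-equivalent to $x$, and dually. The $\mathcal R$-classes in a $\mathcal J$-class all have the same size. A $\mathcal J$-class that contains a product of two of its elements contains an idempotent $e$. The $\mathcal H$-class of $e$ is a group. It acts freely by left multiplication on the $\mathcal R$-class of $e$, and the orbits are the $\mathcal H$-classes.

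\begin{thm}\label{thm:semigroups}
A dark finitely generated semigroup has arbitrarily large finite quotients.
\end{thm}

\begin{proof}
Adjoin an identity to get a dark monoid $A$, generated by a finite set $X$. It is periodic. Say that $y$ \emph{divides} $x$ if $x\in AyA$, and let $Z$ be the set of elements with finitely many divisors. The elements that divide no member of a given finite subset of $Z$ form a cofinite ideal. Collapsing this ideal gives a finite quotient in which that subset embeds. So we may assume that $Z$ is finite.

Let $T=(ZX\cup\{1\})\setminus Z$, a finite set. If a word represents an element outside $Z$, then its shortest prefix outside $Z$ represents a member of $T$. Let $J$ be maximal among the $\mathcal J$-classes that meet $T$. Let $y\notin Z$ divide a member of $J$. Then a prefix of $y$ lies in $T$ and, by maximality, in $J$. So $y\in J$. Since members of $J$ have infinitely many divisors, $J$ is infinite.

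Each $x\in J$ can be written as $tq$ with $t\in T\cap J$, and then $x$ is $\mathcal R$-equivalent to $t$. So $J$ has finitely many $\mathcal R$-classes. The same argument with suffixes shows that it has finitely many $\mathcal L$-classes. As $TZ$ is finite, for some $x$ we have $q\notin Z$, and hence $q\in J$. Therefore $J$ contains an idempotent $e$.

Let $R$ be the $\mathcal R$-class of $e$, and let $G$ be its $\mathcal H$-class. Then $R$ is infinite, and $G$ acts on it freely with finitely many orbits. So $G$ is infinite. Form the graph on $R$ with an edge from $r$ to $rx$ whenever $x\in X$ and $rx\in R$. It is connected, and $G$ acts on it freely with finitely many orbits of vertices and edges. So $G$ is finitely generated. Its generators are represented by words in $X$, so $G$ is a dark c.e.\ group.

By Theorem \ref{thm:groups}, $G$ has normal subgroups $N$ of arbitrarily large finite index. The monoid $A$ acts on the right of $R$ by partial maps, with $r\cdot x$ defined when $rx\in R$. This action commutes with that of $G$, so it induces an action on the finite set $N\backslash R$. An element $g\in G$ sends $Ne$ to $Ng$. The image of $A$ under this action is thus a finite quotient with at least $[G:N]$ elements.
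\end{proof}

Theorem \ref{thm:classical} now follows from Lemma \ref{lem:expansion} and Theorems \ref{thm:groups} and \ref{thm:semigroups}.

Darkness depends only on the ceer degree. Combining our two theorems therefore separates the degrees realized in the classical varieties from those realized by finitely presented algebras in general; compare the problems on realizing degrees in \cite{AHH,DSS}.

\begin{cory}
Some ceer degree contains the word problem of a finitely presented algebra, but not that of any finitely presented semigroup, group, associative ring or Lie ring.
\end{cory}

\begin{proof}
Take the degree of a dark algebra given by Theorem \ref{thm:main}, and apply Theorem \ref{thm:classical}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH} U.~Andrews, M.~Harrison-Trainor, and M.-C.~Ho, \emph{Two results on complexities of decision problems of groups}, Internat. J. Algebra Comput. \textbf{35} (2025), 311--327.

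\bibitem{AH} U.~Andrews and M.-C.~Ho, \emph{Algorithmically finite, universal, and $*$-universal groups}, arXiv:2402.01882, 2024.

\bibitem{AS} U.~Andrews and A.~Sorbi, \emph{Joins and meets in the structure of ceers}, Computability \textbf{8} (2019), 193--241.

\bibitem{Be} G.~M. Bergman, \emph{Actions of Boolean rings on sets}, Algebra Universalis \textbf{28} (1991), 153--187.

\bibitem{BT} J.~A. Bergstra and J.~V. Tucker, \emph{Algebraic specifications of computable and semicomputable data types}, Theoret. Comput. Sci. \textbf{50} (1987), 137--181.

\bibitem{Bo59} W.~W. Boone, \emph{The word problem}, Ann. of Math. (2) \textbf{70} (1959), 207--265.

\bibitem{Cl67} C.~R.~J. Clapham, \emph{An embedding theorem for finitely generated groups}, Proc. London Math. Soc. (3) \textbf{17} (1967), 419--430.

\bibitem{De11} M.~Dehn, \emph{\"Uber unendliche diskontinuierliche Gruppen}, Math. Ann. \textbf{71} (1911), 116--144.

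\bibitem{DSS} V.~Delle Rose, L.~San Mauro, and A.~Sorbi, \emph{Classifying word problems of finitely generated algebras via computable reducibility}, Internat. J. Algebra Comput. \textbf{33} (2023), 751--768.

\bibitem{Gr} A.~Grzegorczyk, \emph{Some classes of recursive functions}, Rozprawy Mat. \textbf{4} (1953).

\bibitem{Hi61} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem{IPKB} I.~Ivanov-Pogodaev and A.~Kanel-Belov, \emph{Construction of infinite finitely presented nilsemigroup}, arXiv:1412.5221, 2014.

\bibitem{Ka} N.~Kh. Kasymov, \emph{Algebras with finitely approximable positively representable enrichments}, Algebra and Logic \textbf{26} (1987), 441--450.

\bibitem{KM} B.~Khoussainov and A.~Miasnikov, \emph{Finitely presented expansions of groups, semigroups, and algebras}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1455--1474.

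\bibitem{KlM} A.~A. Klyachko and A.~K. Mongush, \emph{Residually finite algorithmically finite groups, their subgroups and direct products}, Math. Notes \textbf{98} (2015).

\bibitem{MP} D.~A. Martin and M.~B. Pour-El, \emph{Axiomatizable theories with few axiomatizable extensions}, J. Symbolic Logic \textbf{35} (1970), 205--209.

\bibitem{Ma} Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, Cambridge, MA, 1993.

\bibitem{MR} W.~D. Maurer and J.~L. Rhodes, \emph{A property of finite simple non-abelian groups}, Proc. Amer. Math. Soc. \textbf{16} (1965), 552--554.

\bibitem{MO} A.~Miasnikov and D.~Osin, \emph{Algorithmically finite groups}, J. Pure Appl. Algebra \textbf{215} (2011), 2789--2796.

\bibitem{No55} P.~S. Novikov, \emph{On the algorithmic unsolvability of the word problem in group theory}, Trudy Mat. Inst. Steklov. \textbf{44} (1955).

\bibitem{OAI} OpenAI, \emph{An infinite finitely presented periodic group}, preprint, \texttt{github.com/openai/math}, 2026.

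\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, New York, 2009.

\end{thebibliography}

\end{document}
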